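\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddb}{\partial\bar\partial}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{rem}[theo]{{\sc Remark}}

\title[Complex zeros of Schr\"odinger eigenfunctions]{Complex zeros of eigenfunctions of Schr\"odinger operators in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the semi-classical limit of the complex zeros of quantum ergodic eigenfunctions of $-h^2\Delta+V$ on a real analytic manifold of any dimension. The result holds in a complex neighborhood of the whole manifold, including the caustic, the forbidden region and the cut locus of the Agmon distance. The limit is $\frac{i}{\pi}\ddb W$, where $W$ is the action of classical trajectories in imaginary time. A sequence of eigenfunctions has this limit if and only if it is nowhere exponentially small on the energy surface. In dimension at least two the zeros then fill the whole neighborhood. For completely integrable operators we show that they concentrate on a set of real codimension one.
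\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected real analytic Riemannian manifold of dimension $n$. Let $V$ be a real analytic function on $M$ which is proper and bounded below. For example, $M$ may be compact, or $V$ may be a polynomial on $\R^n$ tending to $+\infty$. We consider the eigenvalue problem
\begin{equation}\label{Schro}
P_h\psi_h:=(-h^2\Delta_g+V)\psi_h=E(h)\psi_h,\qquad \|\psi_h\|_{L^2}=1,\qquad E(h)\to E,
\end{equation}
where $h\to0^+$ along a sequence and $E>\min V$ is not a critical value of $V$. The eigenfunctions extend holomorphically to a fixed neighborhood of $M$ in its complexification $M_\C$. Their zeros are described by the currents of integration
$$Z_h=h\,[\psi_h=0]=\frac{i}{\pi}\ddb\big(h\log|\psi_h|\big),$$
and our aim is to find the weak limits of $Z_h$.

Put $p(x,\xi)=|\xi|_g^2+V(x)$. We write $\Sigma=p^{-1}(E)$ for the energy surface and $\A=\{V\le E\}$ for the allowed region. Its boundary is the caustic and its complement is the forbidden region. The Agmon distance $d(x)$ is the distance from $x$ to $\A$ in the metric $(V-E)_+\,g$. For $\rho\in T^*M$ let $(z,\zeta)(\rho,\tau)$ be the trajectory of $\rho$ at the imaginary time $-i\tau$, so that
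$$\partial_\tau z=-i\,p_\zeta,\qquad \partial_\tau\zeta=i\,p_z,\qquad (z,\zeta)(\rho,0)=\rho .$$
We define its action by
\begin{equation}\label{action}
a(\rho,\tau)=\int_0^\tau\big(p(\rho)+E-2\Re V(z(\rho,s))\big)\,ds .
\end{equation}

We call the sequence $\psi_h$ \textit{full} if the analytic microsupport of each of its subsequences contains $\Sigma$ (see Section \ref{MS}). In other words, no subsequence is $O(e^{-c/h})$ microlocally near a point of $\Sigma$. Quantum ergodic sequences, whose semi-classical measure is the Liouville measure on $\Sigma$, are full. When the flow on $\Sigma$ is ergodic, almost all eigenfunctions are of this kind \cite{HMR}. Our main result is

\begin{theo}\label{Main}
There are a connected open neighborhood $\Omega$ of $M$ in $M_\C$ and a plurisubharmonic function $W$ on $\Omega$, depending only on $(M,g,V,E)$, with the following property. Every sequence of solutions of (\ref{Schro}) satisfies $\limsup h\log|\psi_h|\le W$ on $\Omega$, and the following are equivalent:
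\begin{itemize}
\item[(a)] the sequence is full;
\item[(b)] $h\log|\psi_h|\to W$ in $L^1_{loc}(\Omega)$;
\item[(c)] $Z_h\to\frac{i}{\pi}\ddb W$ weakly on $\Omega$.
\end{itemize}
In particular (b) and (c) hold for every quantum ergodic sequence.
\end{theo}

There is no assumption on the number of wells or on the Agmon geodesics, which may focus and need not be unique. The function $W$ is computed from the classical motion as follows.

\begin{theo}\label{Form}
The function $W$ has these properties.
\begin{itemize}
\item[1.] $W=-d$ on $M$.
\item[2.] There is $\tau_0>0$ such that
\begin{equation}\label{Wa} W(z(\rho,\tau))=a(\rho,\tau)\end{equation}
for $\rho\in\Sigma$ and $0\le\tau<\tau_0$. These points cover a complex neighborhood of $\A$.
\item[3.] On an open subset of $\Omega$ of full measure, $W$ is real analytic and is locally given by (\ref{Wa}), with $(\rho,\tau)$ in an open subset of $\Sigma\times(0,\infty)$ on which $z$ is a diffeomorphism. There the Levi form of $W$ has rank exactly $n-1$.
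\end{itemize}
Consequently, if $n\ge2$ and $\psi_h$ is full, then every ball in $\Omega$ contains zeros of $\psi_h$ for all small $h$.
\end{theo}

Near the cut locus of $d$ several trajectories reach the same point. The one which appears in (\ref{Wa}) is selected by the minimax formula (\ref{minimax}).

We now describe the origin of the problem. Leboeuf and Voros \cite{LV} observed that the zeros of eigenfunctions in a holomorphic representation spread out when the classical system is chaotic, and gather on lines when it is integrable. For ergodic quantum maps the first statement was proved in \cite{NV,SZ}. Zelditch \cite{Z} proved it for the Laplacian on a compact analytic manifold. In that case $W$ is a multiple of the Grauert tube function of \cite{GS,LS}; see \cite{CZ} for a refinement to logarithmic scales. Hezari \cite{He} posed the problem of extending Zelditch's theorem to Schr\"odinger operators on analytic manifolds, and treated polynomial potentials on the line. He showed that the zeros concentrate on level curves of $\Re\int\sqrt{V-E}\,dz$; see also \cite{EGS}. The difficulty in higher dimensions is that the Jacobi metric $(E-V)g$ degenerates on the caustic, and that semi-classical measures do not see the forbidden region. Theorems \ref{Main} and \ref{Form} solve this problem.

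For random waves no dynamical assumption is needed.

\begin{cor}\label{Random}
Let $\delta_h\to0$ sufficiently slowly. Let $f_h=\sum_jc_j\psi_h^j$, where the $\psi_h^j$ are orthonormal eigenfunctions spanning the spectral subspace of $[E-\delta_h,E+\delta_h]$ and the $c_j$ are independent standard real Gaussians. Then $h\log|f_h|\to W$ in $L^1_{loc}(\Omega)$ and $h[f_h=0]\to\frac i\pi\ddb W$, in probability.
\end{cor}

Our last theorem gives the integrable half of the picture in \cite{LV}. Let $P^1_h,\dots,P^n_h$ be differential operators $\sum_\nu c_\nu(z,h)(hD)^\nu$ on a connected complex $n$-manifold $\Omega'$. We assume that the coefficients are holomorphic and converge locally uniformly as $h\to0$, and we call the limiting symbols $p_1,\dots,p_n$.

\begin{theo}\label{Integrable}
Let $\psi_h$ be holomorphic on $\Omega'$, with $P_h^j\psi_h=E_j(h)\psi_h$ and $E_j(h)\to E_j$. Suppose that, locally over $\Omega'$, the set $\{p_1=E_1,\dots,p_n=E_n\}$ is a finite union of disjoint graphs $\zeta=dS_k(z)$ with $S_k$ holomorphic. Let $u$ be an $L^1_{loc}$ limit of $h\log|\psi_h|$. Then there is a closed set $Y\subset\Omega'$ such that
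\begin{itemize}
\item[1.] near each point outside $Y$ we have $u=-\Im S_k+\mathrm{const}$ for some $k$;
\item[2.] the trace measure of the limit current $\frac i\pi\ddb u$ is locally bounded above and below by positive multiples of the Hausdorff measure $\mathcal H^{2n-1}|_Y$.
\end{itemize}
\end{theo}

If the $p_j$ are independent Poisson commuting polynomials on $T^*\R^n$ and the $E_j$ are generic, the hypothesis holds on the complement of an algebraic hypersurface in $\C^n$. The set $Y$ is the analogue of the zero lines of \cite{He}.

\begin{rem}
We compare our results and methods with earlier work.

1. The link between the sharpness of Agmon's estimate and the behavior of the eigenfunction in the well is due to Martinez \cite{M1}, who studied the splitting in analytic double wells. Part 1 of Theorem \ref{Form} is a statement of this type. Lower bounds and nodal intersection bounds in the forbidden region are proved in \cite{TW,CT}, and decay estimates for integrable systems in \cite{GT}. The real zeros of random eigenfunctions of the harmonic oscillator are studied in \cite{HZZ}. These papers do not determine the limit of the complex zeros.

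2. The use of plurisubharmonic limits comes from \cite{NV,SZ,Z}. We show that such a limit solves the complex eikonal equation in a viscosity sense, and then we argue with barriers. For positive solutions in the real domain this is a classical idea \cite{EI}. At the cut locus we combine steepest descent with Sj\"ostrand's Fourier inversion formula \cite{Sj}. Subharmonic functions of one variable with finitely many possible gradients, as in Theorem \ref{Integrable}, are studied in \cite{BB}.
\end{rem}

\section{A Review of Plurisubharmonic Limits and Complex Trajectories}

In an analytic chart we write $z=x+iy$ and $z^2=\sum z_j^2$. The vector dual to a covector $\xi$ is $\xi^\sharp$. For a real function $\Phi$, the identity $d\Phi=-\Im(\zeta\cdot dz)$ means that $\zeta=-2i\partial\Phi=-\Phi_y-i\Phi_x$.

\subsection{Plurisubharmonic limits}
Let $u_h$ be plurisubharmonic (psh) and locally uniformly bounded above on a connected open set. Either $u_h\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{loc}$ to a psh function $u$, which we call a \textit{limit}. Along this subsequence Hartogs' lemma gives
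$$\limsup\,\max_K(u_h-\Phi)\le\max_K(u-\Phi)$$
for $K$ compact and $\Phi$ continuous. Also, for each $z_0$ there are $z_h\to z_0$ with $u_h(z_h)\to u(z_0)$. See \cite[\S3.2]{Ho2}. We use these facts without further mention.

\subsection{Admissible sequences}
It is convenient to allow vectors. A sequence $\psi_h=(\psi_h^1,\dots,\psi_h^{N(h)})$ is \textit{admissible} if $\|\psi_h\|_{L^2}=1$ and
\begin{equation}\label{adm}(P_h-E)\psi_h=D_h\psi_h,\end{equation}
where the $D_h$ are constant real diagonal matrices with $\|D_h\|\to0$. The function $h\log|\psi_h|$ is psh, and the letter $u$ denotes one of its limits. A constant or a neighborhood is \textit{uniform} if it does not depend on the sequence.

By Agmon's estimate \cite[\S3.3]{Hel}, the mass of $\psi_h$ concentrates on $\A$, and $\|\psi_h\|_{L^2(U)}\le e^{(o(1)-\inf_Ud)/h}$ for $U\Subset M$. Fix $c>-\min V$. If $\psi$ has eigenvalue $E'$, then $\psi(x)e^{(t\sqrt{E'+c}+is)/h}$ is annihilated by the fixed analytic elliptic operator $\Delta_g+(V+c)\partial_s^2+\partial_t^2$. The interior analytic estimates for this operator \cite[\S7.5]{Ho1}, rescaled to balls of radius $Cr$, give the holomorphic extension and the bound
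$$|\psi_h(x+iy)|\le Cr^{-n/2}e^{Cr/h}\|\psi_h\|_{L^2(B(x,Cr))},\qquad |y|\le r\le r_0 .$$
Hence limits exist on a fixed connected neighborhood of $M$. Locally they satisfy
\begin{equation}\label{linear}u(x+iy)\le-d(x)+C|y|\end{equation}
with uniform $C$, and each of them vanishes at some point of $\A$.

\subsection{The analytic microsupport}\label{MS}
Take a chart at $x_0$ and a cutoff $\chi$ equal to $1$ near $x_0$, and put
$$\T\psi_h(w)=\int e^{-(x-w)^2/2h}\chi(x)\psi_h(x)\,dx .$$
The point $(x_0,\xi_0)$ is outside the analytic microsupport if, for some $c>0$ and all small $h$, we have $|\T\psi_h(w)|\le e^{(|\Im w|^2/2-c)/h}$ in a fixed neighborhood of $x_0-i\xi_0$. This does not depend on the choices made, and such a point is outside the support of every semi-classical measure of the sequence \cite{Sj,M2}. Fullness is defined for admissible sequences as in the introduction.

Full admissible sequences always exist. Form a vector from a real orthonormal eigenbasis for the interval $[E-\delta,E+\delta]$ and normalize it. By the local Weyl law its semi-classical measure is the normalized volume on $\{|p-E|\le\delta\}$. If $\delta=\delta_h\to0$ slowly enough, we get an admissible sequence whose measure is the Liouville measure on $\Sigma$. We call it the \textit{cluster} and denote it by $\psi_h^{cl}$.

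\subsection{Complex trajectories}\label{Traj}
The first variation formula for the action gives, on $T^*M\times\R$,
\begin{equation}\label{PC}da=-\Im(\zeta\cdot dz)+(E-p(\rho))\,d\tau .\end{equation}
On $\Sigma\times\R$ the last term vanishes. There $(z,\zeta)$ is an immersion, because $H_p\ne0$ on $\Sigma$ and so $iH_p$ is not tangent to $\Sigma$. For $\rho\in\Sigma$ the point $(z,\zeta)(e^{sH_p}\rho,\tau)$ is holomorphic in $s-i\tau$, and $a(e^{sH_p}\rho,\tau)$ is harmonic by (\ref{PC}). We call these complex curves \textit{leaves}. Thus $u\circ z-a$ is subharmonic, or identically $-\infty$, on each leaf.

Where $z$ is a local diffeomorphism of $\Sigma\times\R$, the function $\Phi=a\circ z^{-1}$ satisfies $-2i\partial\Phi=\zeta$, so $2i\ddb\Phi=d\zeta\wedge dz$. The flow is symplectic, so this form is the pull-back of $d\xi\wedge dx|_\Sigma$, which has rank $2n-2$. Hence the Levi form of $\Phi$ has rank $n-1$, and its kernel is tangent to the leaf.

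\subsection{Agmon minimizers}\label{Min}
If $\rho_0\in\Sigma$ has zero momentum, then $z(\rho_0,\tau)=x(\tau)$ and $\zeta(\rho_0,\tau)=i\eta(\tau)$ with $x,\eta$ real, $x'=2\eta^\sharp$ and $|\eta|_g^2=V-E$. The number $-a(\rho_0,\tau)$ is the Agmon length of the path. We call $x(\tau)$, $0\le\tau\le T$, a \textit{minimizer} to $x_0\notin\A$ if it stays outside $\A$ for $\tau>0$, ends at $x_0$ and has length $d(x_0)$.

By the Maupertuis principle these are the shortest Agmon paths from $\A$ to $x_0$. The time $T$ is bounded because $(V\circ x)''\ge c>0$ near the caustic. So minimizers to $x_0$ exist and form a compact family, and $a(\rho_0,\tau)=-d(x(\tau))$ along each of them. We need two standard consequences of the first variation of length. Varying the part of a minimizer after time $\tau$ gives
\begin{equation}\label{support}
d(x)\ge d(x(\tau))+\eta(\tau)\cdot(x-x(\tau))-C|x-x(\tau)|^2
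\end{equation}
near $x(\tau)$, locally uniformly in $\tau\in(0,T)$. At the endpoint,
\begin{equation}\label{firstvar}
d(x_0+te)=d(x_0)+t\min\,\eta(T)\cdot e+o(t),\qquad t\downarrow0,
\end{equation}
where the minimum is over all minimizers to $x_0$.

\subsection{Saddle points}\label{Saddle}
Let $\Phi$ be smooth and psh near $z_0$, and let $k\ne0$ be real. Suppose that $\Phi(z)+\frac k2\Re(z-w_0)^2$ has a critical point at $z_0$, and that its restriction to a small real $n$-disc $\Gamma$ through $z_0$ has a nondegenerate maximum there. By plurisubharmonicity the Hessian is positive on $iT_{z_0}\Gamma$. So the critical point is nondegenerate, of signature $(n,n)$. For $w$ near $w_0$ let $z(w)$ be the critical point and $\Phi^*(w)$ the critical value.

Let $f_h$ be holomorphic with $|f_h|\le e^{(\Phi+o(1))/h}$, and put
$$f_h^*(w)=\int_\Gamma e^{k(z-w)^2/2h}f_h(z)\,dz .$$
Translating $\Gamma$ so that it passes through $z(w)$ gives $|f_h^*|\le e^{(\Phi^*+o(1))/h}$. Up to Gaussian factors, $f_h^*$ is the Fourier transform of $f_h$. Sj\"ostrand's inversion formula (\cite[\S3]{Sj}; see also \cite{HS}) recovers $f_h$ from $f_h^*$ modulo an exponentially small error. In particular, if $f_h^*=O(e^{(\Phi^*-c)/h})$ near $w$ for some $c>0$, then $f_h=O(e^{(\Phi-c')/h})$ near $z(w)$ for some $c'>0$. Applying this at each $w$ and to each subsequence, we get
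\begin{equation}\label{Sj}
h\log|f_h|\to\Phi\quad\Longrightarrow\quad h\log|f_h^*|\to\Phi^*\qquad\text{in }L^1_{loc},
\end{equation}
on a neighborhood of $w_0$ which does not depend on $f_h$. The same holds for vector-valued $f_h$. Indeed, choose $z_h\to z(w)$ with $h\log|f_h(z_h)|\to\Phi(z(w))$, and take the component of $f_h$ along $f_h(z_h)$.

\section{Proofs of the Theorems}

All the proofs rest on the following lemma.

\begin{lem}\label{Touch}
If $\Phi$ is $C^{1,1}$ and $u-\Phi$ has a local maximum at $z_0$, then $p(z_0,-2i\partial\Phi(z_0))=E$. In the setting of Theorem \ref{Integrable} the same holds for each pair $(p_j,E_j)$.
\end{lem}

\textsc{Proof}. After adding $|z-z_0|^2$ to $\Phi$, we find local maxima $z_h\to z_0$ of $h\log|\psi_h|-\Phi$, on a ball of fixed radius. Put $\zeta_h=-2i\partial\Phi(z_h)$ and $f(k)=\psi_h(z_h+k)e^{-i\zeta_h\cdot k/h}$. Then $|f(k)|\le|f(0)|e^{C|k|^2/h}$. Cauchy's estimates at radius $\sqrt h$ give $|(hD)^\nu f(0)|\le C_\nu h^{|\nu|/2}|f(0)|$. Therefore
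$$P_h\psi_h(z_h)=p(z_h,\zeta_h)\psi_h(z_h)+O(\sqrt h)|\psi_h(z_h)| .$$
Since $\psi_h(z_h)\neq0$, the lemma follows from (\ref{adm}). The proof for $P_h^j$ is the same. \qed

\medskip
We shall show that all limits of full sequences agree on a uniform neighborhood of each point of $M$. We begin with $\A$, then follow the minimizers, and finally treat their endpoints.

\subsection{The allowed region and the caustic}

\begin{lem}\label{Allowed}
For all sufficiently small $\tau_0>0$ the following hold.
\begin{itemize}
\item[1.] The map $z$ is a local diffeomorphism on $\Sigma\times(0,\tau_0)$, and $z(\Sigma\times[0,\tau_0))$ is a neighborhood of $\A$ in $M_\C$.
\item[2.] Every limit satisfies $u\circ z\le a$ on $\Sigma\times[0,\tau_0)$.
\item[3.] An admissible sequence is full if and only if equality holds in 2 for all its limits.
\end{itemize}
\end{lem}

\textsc{Proof}. 1. We work in one of finitely many charts, with bounded momenta. Write $\rho=(x_1,\xi)$ and $z(\rho,\tau)=x-2i\tau v$. Changing the sign of either $\tau$ or $\xi$ conjugates $z$. So $(x,v)$ is analytic in $(\rho,\tau^2)$, and it equals $(x_1,\xi^\sharp)$ at $\tau=0$. For small $\tau$ we can therefore use $(x,v,\tau)$ as coordinates, and for small $\tau>0$ also $(z,\tau)$. The energy $p(\rho)$ is even in $v$ and in $\tau$. When $v=0$ we have $\xi=0$ and $x=x_1+\tau^2\nabla V(x_1)+O(\tau^4)$. Thus
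\begin{equation}\label{energy}
p(\rho)=V(x)+|v|_g^2-\tau^2|\nabla V(x)|_g^2+O(\tau^2|v|^2+\tau^4),
\end{equation}
with an analytic remainder. At fixed $z$ the operator $\tau\partial_\tau$ becomes $\tau\partial_\tau-v\cdot\partial_v$, so
$$\tau\partial_\tau\big|_z\,p(\rho)=-2\big(|v|_g^2+\tau^2|\nabla V|_g^2\big)+O\big(\tau^2(|v|^2+\tau^2)\big).$$
When $p(\rho)=E$ we have $|v|^2+|\nabla V|^2\ge c$, because $E$ is not a critical value. Then $|v|^2+\tau^2|\nabla V|^2\ge c'(|v|^2+\tau^2)$, and the derivative is negative for small $\tau>0$. This proves the first claim.

Fix a small $\tau_1<\tau_0$. By (\ref{energy}), $p(\rho)<E$ at $(z,\tau_1)$ for $z\in\A$, and hence for $z$ near $\A$. Suppose such a $z$ is not in $\A$, and let $\tau$ decrease. If $z$ is not real, then $|v|$ becomes large. If $z$ is real, then $p(\rho)\to V(z)>E$. In both cases $p(\rho)$ passes through $E$. This proves the second claim.

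2. Let $B=\{x\in Q,\ |\xi|_g\le L\}$, where $Q$ is a compact neighborhood of $\A$, and put $m=u\circ z-a$. By (\ref{action}) and (\ref{linear}),
$$m(x,\xi,\tau)\le-d(x)+\tau\big(C|\xi|_g-|\xi|_g^2+V(x)-E\big)+O(\tau^2).$$
Take $L$ large and then $\tau_0$ small. Then $m\le0$ on $\partial B\times[0,\tau_0]$ and on $B\times\{0\}$. If $m>0$ somewhere in $B\times[0,\tau_0)$, then for small $\ep>0$ the function $m-\ep/(\tau_0-\tau)$ has an interior maximum $(\rho,\tau)$. Use the coordinates $(z,\tau)$ there. By (\ref{PC}) and Lemma \ref{Touch}, maximality in $z$ gives $p(\rho)=E$. Maximality in $\tau$ gives $p(\rho)-E=\ep/(\tau_0-\tau)^2$. This is a contradiction.

3. Points $\rho_0=(x_0,\xi_0)$ with $\xi_0\ne0$ are dense in $\Sigma$. Near such a $(\rho_0,0)$, the polar coordinates $(x,|y|,y/|y|)$ of $z$ are smooth coordinates on $\Sigma\times[0,\tau_0)$.

Suppose that $m\not\equiv0$ on $\Sigma\times[0,\tau_0)$. By upper semicontinuity, $m\le-c$ near some $(\rho_0,\tau_1)$ with $\xi_0\ne0$ and $\tau_1>0$. On each leaf through a point $\rho$ near $\rho_0$, compare $m$ with the harmonic measure of a small disc about $(s,\tau)=(0,\tau_1)$ in the strip $0<\tau<\tau_0$. This gives $m(\rho,\tau)\le-c'\tau$ for small $\tau$. Since $a=2\tau|\xi|_g^2+O(\tau^2)$ on $\Sigma$, we get
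$$u(x-2i\tau\xi_0^\sharp)\le(2|\xi_0|_g^2-c'')\tau$$
for $x$ near $x_0$ and small $\tau\ge0$. In the integral $\T\psi_h(x_0-i\xi_0)$ move the contour to $x-2i\tau\theta(x)\xi_0^\sharp$, where $0\le\theta\le1$ has small support and $\theta(x_0)=1$. The exponential rate of the integrand is then at most
$$\tfrac12|\xi_0|^2-\tfrac12|x-x_0|^2-c''\tau\theta+O(\tau^2\theta^2).$$
For small fixed $\tau$ its maximum is less than $\frac12|\xi_0|^2$, and this persists for nearby $w$. So the sequence is not full.

Conversely, suppose that $m\equiv0$ for a convergent subsequence, and let $\xi_0\neq0$. Put $z_\tau=z(\rho_0,\tau)$ and $w_\tau=z_\tau-i\zeta(\rho_0,\tau)$. Then $z_\tau$ is a critical point of $u(z)-\frac12\Re(z-w_\tau)^2$, with critical value $\frac12|\xi_0|^2+O(\tau)$. Consider the disc $\{|x-x_0|\le\delta\}+i\Im z_\tau$, with $\delta$ small and fixed. The polar coordinates show that $u_{xx}=O(\tau)$ on it, so the function is strictly concave there. Move the contour of $\T\psi_h$ to this disc. The rest of the contour has rate at most $\frac12|\xi_0|^2-\frac12\delta^2+O(\tau)$. By (\ref{Sj}), $h\log|\T\psi_h|$ converges near $w_\tau$ to the critical value function. Since $w_\tau\to x_0-i\xi_0$ as $\tau\to0$, the point $\rho_0$ is in the microsupport. The microsupport is closed, so it contains $\Sigma$. \qed

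\subsection{Propagation in the forbidden region}

Outside $\A$ the bound (\ref{linear}) improves.

\begin{lem}\label{Quad}
Near each point of $M\setminus\A$, every limit satisfies $u(x+iy)\le-d(x)+C|y|^2$ with uniform $C$.
\end{lem}

\textsc{Proof}. Take a small coordinate ball $|x|\le r$ in $M\setminus\A$, and put $b(x)=r^2-|x|^2$. We have $|\nabla d|_g^2\le V-E$ almost everywhere. Mollifying $-(1-\ep)d$ and adding a small constant gives a smooth $\phi$ on the ball with $-d\le\phi\le-d+O(\ep)$ and $|\nabla\phi|_g^2<V-E$. Consider
$$\Phi=\phi(x)+L|y|^2/b(x)\qquad\text{on}\quad\{|x|\le r,\ |y|\le c\,b(x)\}.$$
On the boundary $\Phi=\phi+Lc|y|$, so there $u\le\Phi$ by (\ref{linear}) if $Lc$ is large. In the interior put $s=|y|/b\le c$. Then $|\Phi_y|=2Ls$ and $\Phi_x=\phi_x+O(Ls^2)$. The real parts of the coefficients of $p$ differ from their values at $x$ by $O(s^2)$, and their imaginary parts are $O(s)$. Hence
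$$\Re p(z,-2i\partial\Phi)-E\ge V(x)-E-|\nabla\phi|_g^2+c_1L^2s^2-C(s^2+Ls^2+L^2s^4).$$
This is positive if we choose $c$ small and then $L$ large, independently of $\ep$. By Lemma \ref{Touch}, $u-\Phi$ has no interior maximum. So $u\le\Phi$, and we let $\ep\to0$. \qed

\medskip
The next lemma will be used in two representations. Fix $\vartheta\ge0$ and put, in a chart,
\begin{equation}\label{rep}
w=z+i\vartheta\zeta,\qquad\tilde a=a-\tfrac\vartheta2\Re\zeta^2,\qquad q(w,\zeta)=p(w-i\vartheta\zeta,\zeta).
\end{equation}
On $\Sigma\times\R$ we have $d\tilde a=-\Im(\zeta\cdot dw)$, $q=E$ and $\partial_\tau w=-iq_\zeta$. So Section \ref{Traj} applies with $(w,\tilde a)$ in place of $(z,a)$.

Fix $\rho_0\in\Sigma$ and an interval $I=[\tau_1,\tau_2]$ during which the trajectory stays in the chart. Write $w_\tau,\zeta_\tau,\tilde a_\tau$ for the values at $(\rho_0,\tau)$. Let $\V$ be a nonempty family of psh functions on a neighborhood of the curve $w_\tau$. We call $\tau$ \textit{exact} if $w$ is a local diffeomorphism at $(\rho_0,\tau)$, and $v\circ w=\tilde a$ for all $v\in\V$ on one neighborhood of $(\rho_0,\tau)$. We say that $\Phi$ \textit{$K$-touches} $v$ at $w_0$ if $v(w_0)=\Phi(w_0)$, and on the ball $B(w_0,1/K)$ we have $v\le\Phi$ and $\|\Phi\|_{C^{1,1}}\le K$.

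\begin{lem}\label{Prop}
Assume the following, uniformly in $v\in\V$ and $\tau\in I$.
\begin{itemize}
\item[(i)] $v(w)\le\tilde a_\tau-\Im\big(\zeta_\tau\cdot(w-w_\tau)\big)+C|w-w_\tau|^2$ near $w_\tau$.
\item[(ii)] For each $K$ there is $\ep>0$ with this property: if $\Phi$ $K$-touches $v$ at $w_0$, and $(w_0,\Phi(w_0),-2i\partial\Phi(w_0))$ is within $\ep$ of $(w_\tau,\tilde a_\tau,\zeta_\tau)$, then $q(w_0,-2i\partial\Phi(w_0))=E$.
\end{itemize}
If $\tau_1$ is exact, then every $\tau\in I$ is exact.
\end{lem}

\textsc{Proof}. Exactness is an open condition. So we assume it on $[\tau_1,\tau_*)$, where $\tau_1<\tau_*\le\tau_2$, and prove it at $\tau_*$.

For $\tau<\tau_*$ the function $v$ is smooth near $w_\tau$. Its Hessian at $w_\tau$ is bounded above by (i). The trace is nonnegative, so the Hessian is bounded. Thus $|\delta\zeta|\le C|\delta w|$ for all variations of $(\rho,\tau)$ at $(\rho_0,\tau)$, and by continuity also at $(\rho_0,\tau_*)$. Since $(w,\zeta)$ is an immersion, $w$ is a local diffeomorphism at $(\rho_0,\tau_*)$.

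Let $\sigma\in\R^{2n-1}$ be coordinates on $\Sigma$ centered at $\rho_0$. We use $(\sigma,\tau)$ as coordinates on a small box $Q=\{|\sigma|\le\delta,\ |\tau-\tau_*|\le\delta\}$ around $w_{\tau_*}$. Put
$$m=v-\tilde a,\qquad\varrho=\big(|\sigma|^2+(\tau-\tau_*)_+^2\big)^{1/2}.$$
By (i), $m\le C_0\varrho^2$ on $Q$. By exactness there is $R_0>0$ such that $m=0$ when $|\sigma|\le R_0$ and $\tau\le\tau_*-\delta/2$. For a real function $G$ with small gradient, Taylor's formula gives
$$\Re q\big(w,-2i\partial(\tilde a+G)\big)-E=\partial_\tau G+O(|\nabla G|^2).$$
So wherever the left side vanishes we have
\begin{equation}\label{HJ}\partial_\tau G\le C_1|\nabla G|^2.\end{equation}
Put $A=4C_0$ and $L=16C_1A$. For small $R_1,\ep'>0$ define
$$R(\tau)=R_1e^{-L(\tau-\tau_*+\delta)},\qquad G=A\big(\varrho-R(\tau)\big)_+^2+\ep'(\tau-\tau_*+\delta).$$
The $C^{1,1}$ norm of $G$ is bounded independently of $R_1$ and $\ep'$.

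Suppose that $m-G$ has a positive maximum on $Q$. We have $m\le G$ where $\varrho\ge2R$, so $\varrho<2R$ at the maximum point. If $2R_1<\min(R_0,\delta/2)$, then also $\tau>\tau_*-\delta/2$ there, so the point is at distance at least $\delta/2$ from $\partial Q$. Thus $\tilde a+G+\max(m-G)$ $K$-touches $v$, with $K$ independent of $v$, $R_1$ and $\ep'$. At this point $0<m\le4C_0R_1^2$ and $|\nabla G|=O(R_1+\ep')$. Fix $R_1\le 1/L$ so small that (ii) applies for all small $\ep'$. Then (\ref{HJ}) holds. On the other hand, with $e=(\varrho-R)_+\le R$,
$$\partial_\tau G\ge2ALRe+\ep',\qquad C_1|\nabla G|^2\le C_1(4Ae+\ep')^2\le2ALRe+2C_1\ep'^2 .$$
This contradicts (\ref{HJ}) for small $\ep'$.

Letting $\ep'\to0$, we get $m\le0$ on $\{\varrho<R(\tau)\}$. This set contains a box $|\sigma|<R_2$, $\tau_*-\delta<\tau<\tau_*+R_2$ which does not depend on $v$. For each $\rho$ near $\rho_0$, the leaf of $\rho$ contains a thin rectangle running the length of this box. On it $m$ is subharmonic, nonpositive, and zero for $\tau<\tau_*-\delta/2$. By the maximum principle $m=0$ on the rectangle. So $\tau_*$ is exact. \qed

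\medskip
We apply this first with $\vartheta=0$, along a minimizer, with $\V$ the set of limits of full sequences. On compact subintervals of $(0,T)$, condition (i) follows from Lemma \ref{Quad} and (\ref{support}), and (ii) from Lemma \ref{Touch}. Small times are exact by Lemma \ref{Allowed}. Passing from chart to chart, we obtain:
\begin{equation}\label{before}\text{every $\tau\in(0,T)$ is exact for $\vartheta=0$.}\end{equation}
In particular $u(x(\tau))=-d(x(\tau))$ for $\tau<T$. By upper semicontinuity and (\ref{linear}), every limit of a full sequence satisfies
\begin{equation}\label{real}u=-d\quad\text{on }M.\end{equation}

\subsection{The endpoints of minimizers}

Fix $x_0\in M\setminus\A$. There may be infinitely many minimizers to $x_0$, and $z$ may be singular at their endpoints. We pass to a representation which separates them.

Center a chart at $x_0=0$ and put $c_0=-d(0)$. Choose $r$ so small that, near the polydisc $|z_j|\le100r$, the coefficients of $P_h$ are holomorphic and Lemma \ref{Quad} holds, with constant $C$. Choose $\delta>0$ so that every minimizer to $0$ has $T>\delta$ and $|x(\tau)|\le r/20$ on $[T-\delta,T]$. Finally let $\la$ be a large constant, depending on these choices. We define
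$$\F f(w)=\int_{[-r,r]^n}e^{\la(iy-w)^2/2h}f(iy)\,dy,\qquad F_h=\F\psi_h .$$
The functions $F_h$ are entire, and $v$ will denote a limit of $h\log|F_h|$. We use (\ref{rep}) with $\vartheta=1/\la$.

Let $x$ be real, $|x|\le r/10$ and $|w|\le r/5$. Move the contour to $\Gamma_x=x+i[-r,r]^n$. On the sides swept out by its boundary we have $\Re(z-w)^2\le-r^2/2$. On $\Gamma_x$ we use Lemma \ref{Quad} and $\la\ge4C$. For $\la$ large and $f$ holomorphic on $|z_j|\le2r$ this gives
\begin{equation}\label{Bx}
\begin{gathered}
|\F(f\psi_h)(w)|\le\sup|f|\;e^{(B_x(w)+o(1))/h},\\
B_x(w):=-d(x)+\tfrac\la2|x-\Re w|^2+2C|\Im w|^2 .
\end{gathered}
\end{equation}
The sides contribute only $O(e^{(B_x-1)/h})\sup|f|$. In particular $v\le B_x$ for $|w|\le r/5$.

\begin{lem}\label{TouchF}
For each $K$ there is $\ep>0$ with the following property. Let $|x|\le r/10$ and $|w_0|\le r/6$. Suppose that $\Phi$ $K$-touches $v$ at $w_0$, and that $|\Phi-B_x|+|\nabla(\Phi-B_x)|\le\ep$ at $w_0$. Then $q(w_0,-2i\partial\Phi(w_0))=E$.
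\end{lem}

\textsc{Proof}. Add $|w-w_0|^2$ to $\Phi$, and let $w_h\to w_0$ maximize $h\log|F_h|-\Phi$ on $B(w_0,1/K)$. Then $|F_h(w_h)|\ge e^{(B_x(w_0)-\ep-o(1))/h}$. Put $z_h=w_h-2\partial\Phi(w_h)/\la$. The formula for $B_x$ shows that $|z_h|<r$ if $\ep$ is small.

Apply $\F$ to (\ref{adm}) and integrate by parts. The boundary terms are $O(e^{(B_x-1)/h})$. So for $\ep<1$,
\begin{equation}\label{bh}
\F(b_h\psi_h)(w_h)=o(|F_h(w_h)|),\qquad b_h(z)=p\big(z,i\la(z-w_h)\big)-E+O(h),
\end{equation}
where $b_h$ is holomorphic and bounded on $|z_j|\le100r$. We must show that $b_h(z_h)\to0$.

For $k\in\C^n$ we have the identity
$$\F\big(e^{-\la k\cdot(z-z_h)/h}\psi_h\big)(w_h)=F_h(w_h+k)\,e^{-(2\partial\Phi(w_h)\cdot k+\la k^2/2)/h}.$$
The right side is at most $|F_h(w_h)|e^{C_K|k|^2/h}$ for $|k|\le1/(2K)$. Cauchy's estimates in $k$, at radius $(|\nu|h)^{1/2}$, give
$$\big|\F\big((z-z_h)^\nu\psi_h\big)(w_h)\big|\le(C_K'|\nu|h)^{|\nu|/2}\,|F_h(w_h)|,\qquad1\le|\nu|\le\ell/h,$$
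for small $\ell=\ell(K)>0$. We take $\ell$ so small that $C_K'\ell\le r^2$.

Now expand $b_h$ at $z_h$ up to order $\ell/h$. The coefficients are $O((50r)^{-|\nu|})$. By dominated convergence, the terms with $\nu\ne0$ contribute $o(|F_h(w_h)|)$ to (\ref{bh}). The remainder is $O(2^{-\ell/h})$ on $|z_j|\le2r$. By (\ref{Bx}) it also contributes $o(|F_h(w_h)|)$ if $\ep<\ell\log2$. Hence $b_h(z_h)\to0$. \qed

\medskip
Let $X\subset\R^n$ be the compact set of points $w_T=-\eta(T)/\la$, taken over all minimizers to $0$. For $\la$ large it lies in $|w|<r/20$.

\begin{lem}\label{LimitF}
\begin{itemize}
\item[1.] There are a complex neighborhood $O$ of $X$ and a real analytic psh function $\Psi$ on $O$, locally of the form $\tilde a\circ w^{-1}$, such that $h\log|F_h|\to\Psi$ in $L^1_{loc}(O)$ for every full sequence.
\item[2.] For each open neighborhood $U$ of $X$ in $\R^n$ there is a uniform $\kappa>0$ such that every limit satisfies $v(w)\le c_0+\frac\la2|w|^2-\kappa$ on $[-r,r]^n\setminus U$.
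\item[3.] For $z$ in a uniform neighborhood of $0$,
$$\psi_h(z)=\Big(\frac\la{2\pi h}\Big)^n\int_{[-r,r]^n}e^{-\la(z-w)^2/2h}F_h(w)\,dw+O(e^{(c_0-1)/h}).$$
\end{itemize}
\end{lem}

\textsc{Proof}. 1. Fix a minimizer, put $\tau_1=T-\delta$, and let $\V$ be the set of limits $v$ of full sequences. By (\ref{before}), $h\log|\psi_h|\to a\circ z^{-1}$ near $x(\tau_1)$. The function $a\circ z^{-1}+\frac\la2\Re(z-w_{\tau_1})^2$ is critical at $x(\tau_1)$. By Lemma \ref{Quad} it has a nondegenerate maximum there along $\Gamma_{x(\tau_1)}$, and the rest of the contour contributes exponentially less. The critical value function is $\tilde a\circ w^{-1}$. So Section \ref{Saddle} shows that $\tau_1$ is exact for $\vartheta=1/\la$.

For $\tau\in[\tau_1,T]$ the function $B_{x(\tau)}$ has value $\tilde a_\tau$ at $w_\tau$, and $-2i\partial B_{x(\tau)}=\zeta_\tau$ there. Hence (\ref{Bx}) and Lemma \ref{TouchF} give conditions (i) and (ii) of Lemma \ref{Prop}, now including the endpoint. So $T$ is exact. All $v\in\V$ therefore agree, and have the stated form, near each point of $X$.

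2. Let $w$ be real. If $|w|\ge r/20$, move the contour to $\Gamma_x$ with $x=rw/(20|w|)$. On $\Gamma_x$ and on the sides we have $\Re(z-w)^2\le|w|^2-(r/20)^2$. So $v(w)\le B_0(w)-1$ for large $\la$.

If $|w|\le r/20$, then $v(w)\le B_0(w)$. Suppose equality holds, and put $\eta=-\la w$. Lemma \ref{TouchF} with $\Phi=B_0$ gives $|\eta|_g^2=V(0)-E$. The inequalities $B_0(w)=v(w)\le B_x(w)$ give $d(x)\le d(0)+\eta\cdot x+\frac\la2|x|^2$. By (\ref{firstvar}) with $e=-\eta^\sharp$, some minimizer has $\langle\eta(T),\eta\rangle_g\ge|\eta|_g^2$. The two covectors have the same length, so they are equal and $w\in X$.

Thus $v<B_0$ on $[-r,r]^n\setminus X$. By a diagonal argument, the limits $v$ of all admissible sequences, together with the constant $-\infty$, form a compact family. Hartogs' lemma then gives the uniform gap.

3. First let $n=1$ and $f(t)=e^{\la t^2/2h}\psi_h(t)$. Integrating in $w$, we find that $e^{\la z^2/2h}$ times the main term equals
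$$\frac1{2\pi i}\int_{-ir}^{ir}\frac{e^{\la r(z-t)/h}-e^{-\la r(z-t)/h}}{z-t}\,f(t)\,dt .$$
Move the first term to the right half of the boundary of the square $|\Re t|,|\Im t|\le r$, and the second term to the left half. We obtain the residue $f(z)$, plus an integral of $f$ over the boundary against a kernel of size $O(e^{\la r(|z|-|\Re t|)/h})$. On the boundary $\frac12\Re t^2-r|\Re t|\le-\frac12r^2$. For general $n$ apply this in each variable. Every term except $\psi_h(z)$ contains a boundary integral, so it is $O(e^{(C'-\la r^2/4)/h})$ for small $z$, with $C'$ independent of $\la$. This suffices for large $\la$. \qed

\medskip
For $z$ near $0$ and $w\in O$ put
$$\phi_z(w)=\Psi(w)-\tfrac\la2\Re(z-w)^2,\qquad\pi(w)=w-2\partial\Psi(w)/\la .$$
By (\ref{rep}), $\pi(w(\rho,\tau))=z(\rho,\tau)$. Moreover
\begin{equation}\label{dphi}d\phi_z=\la\Re\big((z-\pi(w))\cdot dw\big).\end{equation}
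So the critical points of $\phi_z$ correspond to trajectories ending at $z$, and the critical values are their actions $a$.

Write $w=\alpha+i\beta$. The cluster is real, so $\Psi$ and $\phi_0$ are even in $\beta$ near $X$. On the real points near $X$ we have $\phi_0\le c_0$, with equality exactly on $X$. Hence $(\phi_0)_{\alpha\alpha}\le0$ on $X$. We claim that $(\phi_0)_{\beta\beta}>0$ on $X$. Indeed, $(\phi_0)_{\alpha\alpha}+(\phi_0)_{\beta\beta}$ is four times the Levi form of $\Psi$. It is nonnegative, and by Section \ref{Traj} its kernel is spanned by $\partial_\tau w$. By (\ref{dphi}),
$$(\phi_0)_{\alpha\alpha}\,\partial_\tau w=-\la\,x'(T)\ne0 .$$
So $(\phi_0)_{\beta\beta}$ is a sum of two nonnegative forms with no common kernel, which proves the claim.

Choose a small compact neighborhood $N$ of $X$ in $\R^n$ with smooth boundary, and then a small $\beta_0>0$. Put
$$D=N+i\{|\beta|\le\beta_0\},\qquad D^-=\partial N+i\{|\beta|\le\beta_0\}.$$
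By the claim and Lemma \ref{LimitF}, there is a uniform $\kappa>0$ such that for $z$ in a uniform neighborhood of $0$:
\begin{gather}
\phi_z\le c_0-2\kappa\ \text{ on }D^-,\qquad\beta\cdot\partial_\beta\phi_z>0\ \text{ on }D\cap\{|\beta|=\beta_0\},\label{block}\\
\psi_h(z)=\Big(\frac\la{2\pi h}\Big)^n\int_Ne^{-\la(z-w)^2/2h}F_h(w)\,dw+O(e^{(c_0-2\kappa)/h}).\label{intN}
\end{gather}
Define
\begin{equation}\label{minimax}\mu(z)=\inf_\Gamma\,\max_{w\in\Gamma}\phi_z(w),\end{equation}
where $\Gamma$ runs over the smooth relative cycles in the class of $N$ in $H_n(D,D^-;\mathbb Z)$. This is a Lipschitz function which involves only classical data.

\begin{lem}\label{Cut}
There are a uniform neighborhood $U$ of $0$ and a set $U'\subset U$ of full measure such that every limit $u$ of a full sequence equals $\mu$ on $U'$. Near each point of $U'$ we have $u=a\circ z^{-1}$ for a local inverse of $z$.
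\end{lem}

\textsc{Proof}. By Stokes' theorem and (\ref{block}), we may replace $N$ in (\ref{intN}) by any such $\Gamma$, with an error $e^{(c_0-2\kappa+o(1))/h}$. Hence $u\le\max(\mu,c_0-2\kappa)$. By (\ref{real}), $u(0)=c_0$, so $\mu(0)\ge c_0$. Choose $U$ so that $\mu>c_0-\kappa$ on $U$.

Let $U'$ consist of the regular values $z\in U$ of $\pi$ for which distinct critical points of $\phi_z$ have distinct values. By (\ref{dphi}) these critical points are nondegenerate. Along a local branch $w(z)$ of critical points, the critical value has differential $\la\Re((w(z)-z)\cdot dz)$. So two different branches have equal values only on a hypersurface. Together with Sard's theorem this shows that $U'$ has full measure.

Fix $z_1\in U'$. Put $c=\mu(z_1)$ and $D^t=D\cap\{\phi_{z_1}\le t\}$, and let $\ep>0$ be small. By (\ref{block}), the downward gradient flow of $\phi_{z_1}$ cannot leave $D$ at levels above $c_0-2\kappa$. So Morse theory applies. The group $H_n(D^{c+\ep},D^{c-\ep})$ vanishes unless there is a critical point $w_1$ of index $n$ at level $c$. In that case it is generated by the descending disc $\Gamma_1$ of $w_1$.

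By (\ref{minimax}), the class of $N$ has a representative in $D^{c+\ep}$ and none in $D^{c-\ep}$. This representative is therefore nonzero in $H_n(D^{c+\ep},D^{c-\ep})$. So $w_1$ exists, and the class is represented by $k\Gamma_1+\Gamma'$, where $k$ is a nonzero integer and $\Gamma'$ is a chain in $D^{c-\ep}$. For $z$ near $z_1$ we get
$$\psi_h(z)=k\Big(\frac\la{2\pi h}\Big)^n\int_{\Gamma_1}e^{-\la(z-w)^2/2h}F_h(w)\,dw+O(e^{(c-\ep/2)/h}).$$
By Lemma \ref{LimitF} and (\ref{Sj}), $u$ equals the critical value function near $z_1$. This function is $a\circ z^{-1}$, and its value at $z_1$ is $\mu(z_1)$. \qed

\subsection{Conclusion of the proofs}
\

\textsc{Proofs of Theorems \ref{Main} and \ref{Form}}. Let $W$ be a limit of the cluster. By Lemmas \ref{Allowed} and \ref{Cut}, each point of $M$ has a connected open neighborhood on which all limits of full sequences agree almost everywhere. Being psh, they agree everywhere on it. Let $\Omega$ be the union of these neighborhoods. Then $h\log|\psi_h|\to W$ in $L^1_{loc}(\Omega)$ for every full admissible sequence. In particular (a) implies (b). Part 3 of Lemma \ref{Allowed} shows that (b) implies (a), and (b) clearly implies (c).

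For any solutions $\psi_h$ of (\ref{Schro}), the sequence $(\psi_h,\psi_h^{cl})/\sqrt2$ is admissible and full. Hence $\limsup h\log|\psi_h|\le W$, and every limit $u$ satisfies $u\le W$. If (c) holds, then $u-W$ is pluriharmonic and nonpositive on $\Omega$. It vanishes at some point of $\A$, so it vanishes identically. Thus (c) implies (b).

Theorem \ref{Form} follows from (\ref{real}), Lemmas \ref{Allowed} and \ref{Cut}, and Section \ref{Traj}. For its last statement, note that when $n\ge2$ the current $\ddb W$ is nonzero on every ball. \qed

\medskip
\textsc{Proof of Corollary \ref{Random}}. Put $\Pi_h=(\sum_j|\psi_h^j|^2)^{1/2}$. The number of terms is $O(h^{-n})$, so the convergence for the cluster gives $h\log\Pi_h\to W$. Where $\Pi_h(z)\ne0$, the Gaussian variable $f_h(z)/\Pi_h(z)$ has second moment $1$, so its real or its imaginary part has variance at least $\frac12$. Hence the expectation of $\big|h\log|f_h(z)|-h\log\Pi_h(z)\big|$ is $O(h)$, uniformly in $z$. Integrating over compact sets proves the corollary. \qed

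\medskip
\textsc{Proof of Theorem \ref{Integrable}}. We work on a small coordinate ball and put $H_k=-\Im S_k$. By Lemma \ref{Touch}, if $u-\Phi$ has a local maximum at $z$, then
\begin{equation}\label{finite}\nabla\Phi(z)=\nabla H_k(z)\quad\text{for some }k.\end{equation}
Let $L>\max|\nabla H_k|$. Take $\Phi=\chi(|z-z_1|)$, where $\chi'\ge L$, $\chi(t)=Lt$ for $t\le r/2$, and $\chi(t)\to\infty$ as $t\to r$. By (\ref{finite}) the maximum of $u-\Phi$ can only be at $z_1$. Hence $u$ is locally $L$-Lipschitz.

We claim that there is $\ep>0$ such that, if $f=u-H_k$ has oscillation at most $\ep r$ on a closed ball of radius $r$, then $f$ is constant on the concentric ball of radius $r/2$. Take $z_1$ in the smaller ball and maximize $f(z)-8\ep|z-z_1|^2/r$ on the larger one. At the maximum $|z-z_1|^2\le r^2/8$. So the point is interior, and the paraboloid has gradient of length at most $6\ep$ there. If $6\ep$ is less than the distance between any two of the $\nabla H_j$, then (\ref{finite}) forces this gradient to vanish, that is, $z=z_1$. Thus $f(z)\le f(z_1)+8\ep|z-z_1|^2/r$ for all $z,z_1$ in the smaller ball, and $f$ is constant there.

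Let $Y$ be the closed set of points near which no $u-H_k$ is constant. The positive measure $\Delta u$ is supported on $Y$, and the Lipschitz bound gives $\Delta u(B(z,r))\le Cr^{2n-1}$. It remains to show that $\Delta u(B(z,r))\ge cr^{2n-1}$ for $z\in Y$ and small $r$, locally uniformly. By the standard density theorem, the two bounds make $\Delta u$ comparable to $\mathcal H^{2n-1}|_Y$.

Suppose the lower bound fails along $z_j\in Y$, with $z_j\to z_\infty$ and $r_j\to0$. A subsequence of $(u(z_j+r_jz)-u(z_j))/r_j$ converges uniformly on the unit ball to a harmonic function $u_\infty$. Strict local maxima persist under uniform convergence. So (\ref{finite}), tested with $u_\infty(z)+|z-z_1|^2$ for each $z_1$, shows that $\nabla u_\infty$ takes values in the finite set $\{\nabla H_k(z_\infty)\}$. It is therefore constant. Then for one $k$ the oscillation of $u-H_k$ on $B(z_j,r_j/2)$ is $o(r_j)$. By the claim, $z_j\notin Y$ for large $j$, a contradiction. \qed

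\begin{rem}
We end with two examples and a question.

For $V=|x|^2$ on $\R^n$ we have $z(x,\xi,\tau)=x\cosh2\tau-i\xi\sinh2\tau$. Near $\A$, formula (\ref{Wa}) becomes
$$W(z)=\inf_{\tau>0}\Big(E\tau+\tfrac12|\Im z|^2\coth2\tau-\tfrac12|\Re z|^2\tanh2\tau\Big).$$

Next suppose that exactly two minimizers reach $x_0$, for instance one from each well of a double-well potential, and that $z$ is nonsingular at both endpoints. Then (\ref{minimax}) gives $W=\max(W_1,W_2)$ near $x_0$, where $W_1,W_2$ are the two actions. The limit current has a singular part on the real hypersurface $W_1=W_2$. For the symmetric quartic double well on the line this is the zero line on the imaginary axis found in \cite{He}. A sequence which is exponentially small in one well is not full, and by Theorem \ref{Main} its zeros do not have this limit.

Our neighborhood $\Omega$ may be thin, and the theorems above say nothing about ergodic eigenfunctions outside it. When $V$ is a polynomial on $\R^n$ with $n\ge2$, do the zeros of all quantum ergodic sequences have one common limit on the whole of $\C^n$?
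\end{rem}

\end{document}
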